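# Strong sweeping out for rational powers, by coin tossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mondal proved that ergodic averages of an aperiodic flow at the times $n^\alpha$, with $\alpha\in\mathbb Q\setminus\mathbb Z$, are strong sweeping out. He proved the same for certain sets of products of rational powers. We give a short, self-contained proof of both theorems, in which the bad set is chosen at random and checked by a first-moment calculation. The proof also removes the coprimality hypothesis from the theorem on products, and we determine exactly for which rational exponents that theorem holds.

## 1. Introduction

Let $(T^t)_{t\in\mathbb R}$ be a measure-preserving flow on a Lebesgue probability space $(X,\Sigma,\mu)$. For a real sequence $(s_n)$, put
$$A_Nf(x)=\frac1N\sum_{n=1}^N f(T^{s_n}x).$$
Call $(s_n)$ *strong sweeping out* if, for every aperiodic flow and every $\delta>0$, there is $E\in\Sigma$ with $\mu(E)<\delta$ and
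$$\limsup_{N\to\infty}A_N1_E=1,\qquad \liminf_{N\to\infty}A_N1_E=0\qquad\text{almost everywhere.}\tag{1}$$
We use aperiodicity only in the following form: for each $t\ne0$, we have $T^tx\ne x$ for almost every $x$.

### Previous results

Let $\alpha=a/b>0$ be in lowest terms. If $b=1$, the averages along $(n^\alpha)$ converge almost everywhere for $f\in L^2$, by a theorem of Bourgain [5]. If $b\ge2$, Bergelson, Boshernitzan and Bourgain [3] showed that convergence fails for some bounded $f$. Jones and Wierdl [7] then found arbitrarily small sets $E$ with $\limsup A_N1_E\ge1/\zeta(b)$ almost everywhere.

Mondal [9] obtained the optimal conclusion. He proved that the following sequences are strong sweeping out:

* $(n^\alpha)$, for non-integer rational $\alpha$;
* the increasing enumeration of $\{n_1^{\alpha_1}\cdots n_l^{\alpha_l}:n_i\in\mathbb N\}$, when the $\alpha_i$ are non-integer rationals with pairwise coprime denominators.

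In the second case the exponents must be positive for the enumeration to exist. I know of no other proof of these two theorems.

### Results

A *radical* is a positive real number $\gamma$ such that $\gamma^m\in\mathbb Q$ for some integer $m\geq1$.

**Theorem 1.** *Let $(s_n)$ be a sequence of radicals. Suppose that for every $c>0$ the set $\{n:s_n\in c\mathbb Q\}$ has density zero. Then $(s_n)$ is strong sweeping out.*

**Corollary 2.**

*(a) For every $\alpha\in\mathbb Q\setminus\mathbb Z$, the sequence $(n^\alpha)$ is strong sweeping out.*

*(b) Let $\alpha_1,\dots,\alpha_l$ be positive rationals, the smallest of which is not an integer. Then the increasing enumeration of $S=\{n_1^{\alpha_1}\cdots n_l^{\alpha_l}:n_i\in\mathbb N\}$ is strong sweeping out.*

Corollary 2 contains both of Mondal's theorems. Section 6 shows that the hypothesis in (b) is also necessary.

### What is new

The proof in [9] runs as follows. It splits the sequence into linearly independent subsequences and shows that some finite number $K$ of them carry most of the density. It then uses Kronecker's theorem to build a flow on $\mathbb T^K$ in which blocks of times are matched to the cubes of a grid. Finally, it passes to arbitrary aperiodic flows through a Calderón transference argument, a sweeping-out criterion quoted from [2], and a category theorem quoted from [6].

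Our proof needs no such splitting, no Diophantine approximation, no auxiliary flow and no quoted criterion. The new point is that *linear relations within a block of times do not matter*. It is enough that the groups generated by different blocks form a direct sum. Lemma 3 then produces the bad set by coin tossing, and for $n^\alpha$ the only count required is that $b$-th powers have density zero.

The other three ingredients are standard: the independence of radicals, a weak Rokhlin lemma, and the category argument of del Junco and Rosenblatt. Each is proved here in a paragraph, so Sections 2–5 rely only on textbook facts.

The use of independent radicals and of rapidly growing blocks comes from the earlier work [3, 7, 9]. Lemma 3 is in the spirit of the random construction of covering codes, and of Rudin's use of many independent directions for Riemann sums [11].

## 2. The random set

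**Lemma 3.** *Let $G=G_1\oplus\dots\oplus G_L$ be a countable abelian group, let $\nu_j$ be a probability measure on $G_j\setminus\{0\}$ for each $j$, and let $0<\varepsilon<1$. There is a random set $R\subset G$ such that, for every $g\in G$,*
$$\mathbb P(g\in R)=\varepsilon,\qquad \mathbb E\max_{j\le L}\nu_j(R-g)\ \ge\ (1-\varepsilon)\bigl(1-(1-\varepsilon^2)^L\bigr).$$

*Proof.* *Mark* each pair $(j,v)$, where $j\le L$ and $v\in G_j$, with probability $\varepsilon$. *Select* each subset of $\{1,\dots,L\}$ with probability $\varepsilon$. Make all these choices independently. For $g=g_1+\dots+g_L$ with $g_j\in G_j$, put
$$M(g)=\{j:(j,g_j)\text{ is marked}\},$$
and let
$$R=\{g:M(g)\text{ is selected}\}.$$
Conditioning on the marks gives $\mathbb P(g\in R)=\varepsilon$.

Fix $g$. Call $j$ a *pivot* if $j\in M(g)$ and $M(g)\setminus\{j\}$ is selected. The sets $M(g)\setminus\{j\}$, for $j\in M(g)$, are distinct, and $|M(g)|$ is binomial with parameters $L$ and $\varepsilon$. Hence
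$$\mathbb P(\text{no pivot})=\mathbb E\,(1-\varepsilon)^{|M(g)|}=\bigl(1-\varepsilon+\varepsilon(1-\varepsilon)\bigr)^L=(1-\varepsilon^2)^L.$$

Let $\Omega_j$ be the event that $j$ is the least pivot, and let $s\in G_j\setminus\{0\}$. The pair $(j,g_j+s)$ is none of the pairs $(i,g_i)$, so it is unmarked with probability $1-\varepsilon$, independently of $\Omega_j$. If it is unmarked and $\Omega_j$ occurs, then $M(g+s)=M(g)\setminus\{j\}$ is selected, so $g+s\in R$. Since the events $\Omega_j$ are disjoint,
$$\mathbb E\max_j\nu_j(R-g)\ \ge\ \sum_j\sum_s\nu_j(\{s\})\,\mathbb P(\Omega_j\text{ and }g+s\in R)\ \ge\ (1-\varepsilon)\sum_j\mathbb P(\Omega_j).$$
The last sum is the probability that a pivot exists. ∎

## 3. Two standard lemmas

The first lemma goes back to Besicovitch [4] and Mordell [10]. We give the well-known proof by traces.

**Lemma 4.** *Radicals $\gamma_1,\dots,\gamma_r$ with pairwise irrational ratios are linearly independent over $\mathbb Q$.*

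*Proof.* Let $\gamma$ be an irrational radical, of degree $d\ge2$. Its conjugates all have modulus $\gamma$, and their product is rational, so $\gamma^d\in\mathbb Q$. Its minimal polynomial is therefore $z^d-\gamma^d$, and so $\gamma$ has trace zero in every number field containing it.

Now suppose $\sum_i q_i\gamma_i=0$ with $q_i\in\mathbb Q$. Divide by $\gamma_j$ and take the trace from $K=\mathbb Q(\gamma_1,\dots,\gamma_r)$ to $\mathbb Q$. This gives $q_j[K:\mathbb Q]=0$. ∎

The second lemma is a weak form of the Rokhlin lemma for $\mathbb Z^d$ (see [8]). The proof randomizes over a fine partition, as Abért and Weiss do in [1], and uses the "first in a random order" device familiar from min-wise hashing.

**Lemma 5.** *Let the flow be aperiodic. Let $F\subset\mathbb R$ be finite, let $G$ be the additive group it generates, and let $0<\varepsilon<1$. There are a measurable map $h:X\to G$ with finite range and a set $Y\in\Sigma$ with $\mu(Y)\ge1-\varepsilon$ such that*
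$$h(T^sx)=h(x)+s\qquad(x\in Y,\ s\in F).\tag{2}$$

*Proof.* We may assume $0\in F$. Since $G\cong\mathbb Z^d$, we can take a box $D\subset G$ so large that
$$D^-=\bigcap_{s\in F}(D+s)\qquad\text{and}\qquad D^+=\bigcup_{s\in F}(D+s)$$
satisfy $|D^-|\ge(1-\varepsilon/2)|D^+|$.

Identify $X$, up to a null set, with a subset of $[0,1)$, and cut $[0,1)$ into $m$ equal intervals, called cells. For almost every $x$, the points $T^gx$ with $g\in D^+$ are distinct. So, for large $m$, the set $X_0$ of those $x$ for which these points lie in distinct cells has measure at least $1-\varepsilon/2$.

Order the cells uniformly at random. Put $h(x)=-g$, where $g$ is the element of $D$ for which the cell of $T^gx$ comes first. Break ties by a fixed order on $D$. For $x\in X_0$, let $g^*(x)$ be the element $g$ of $D^+$ for which the cell of $T^gx$ comes first. Let
$$Y=\{x\in X_0:g^*(x)\in D^-\}.$$

If $x\in Y$ and $s\in F$, then $g^*(x)\in D+s\subset D^+$. Thus $g^*(x)$ also comes first within $D+s$, which means that $h(T^sx)=s-g^*(x)$. Comparing with the case $s=0$ gives (2).

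For each $x\in X_0$, the element $g^*(x)$ is uniformly distributed on $D^+$. Hence $\mathbb E\,\mu(Y)\ge(1-\varepsilon/2)^2\ge1-\varepsilon$, and some ordering of the cells has $\mu(Y)\ge1-\varepsilon$. ∎

## 4. Proof of Theorem 1

Fix an aperiodic flow. For $k\ge1$ and $E\in\Sigma$, put
$$\Psi_k(E)=\int_X\sup_{N\ge k}A_N1_E\,d\mu\ \in[0,1].$$

**Step 1.** *For every $k$ and every $0<\varepsilon<1$, there is $E\in\Sigma$ with $\mu(E)\le5\varepsilon$ and $\Psi_k(E)\ge1-5\varepsilon$.*

Choose $L$ with $(1-\varepsilon^2)^L\le\varepsilon$. By the density hypothesis, we can successively choose integers $k=N_0<N_1<\dots<N_L$ so that each block
$$B_j=\{n\le N_j:\ s_n\notin s_1\mathbb Q\cup\dots\cup s_{N_{j-1}}\mathbb Q\}\qquad(1\le j\le L)$$
has at least $(1-\varepsilon)N_j$ elements.

Let $G_j$ be the additive group generated by $\{s_n:n\in B_j\}$. No line $s_n\mathbb Q$ occurs in two different blocks, and by Lemma 4 the sum of the distinct lines is direct. So the sum $G=G_1+\dots+G_L$ is direct.

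Let $\nu_j$ be the distribution of $s_n$ when $n$ is uniform in $B_j$, and let $R\subset G$ be the random set of Lemma 3. Fix $h$ and $Y$ as in Lemma 5, with $F=\{s_n:n\in B_1\cup\dots\cup B_L\}$. Define
$$E=h^{-1}(R).$$
Since $h$ has finite range, this random set takes only finitely many values, all measurable. By Lemma 3, $\mathbb E\,\mu(E)=\varepsilon$.

For $x\in Y$, equation (2) gives
$$A_{N_j}1_E(x)\ \ge\ \frac{\#\{n\in B_j:h(x)+s_n\in R\}}{N_j}\ \ge\ (1-\varepsilon)\,\nu_j\bigl(R-h(x)\bigr).$$
Take the maximum over $j$, apply Lemma 3 with $g=h(x)$, and integrate over $Y$. This yields
$$\mathbb E\,\Psi_k(E)\ \ge\ (1-\varepsilon)^3\mu(Y)\ \ge\ 1-4\varepsilon.$$
Hence some outcome satisfies $\mu(E)+\bigl(1-\Psi_k(E)\bigr)\le5\varepsilon$. Both summands are nonnegative, so Step 1 is proved.

**Step 2.** We finish with the category argument of del Junco and Rosenblatt [6]. Modulo null sets, $\Sigma$ is a complete metric space under the distance $\mu(E\triangle E')$. Let
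$$\mathcal U_k=\{E:\Psi_k(E)>1-1/k\}.$$

The set $\mathcal U_k$ is open, because $\Psi_k$ is the supremum over $P\geq k$ of the Lipschitz functions $E\mapsto\int\max_{k\le N\le P}A_N1_E\,d\mu$. It is also dense. Indeed, by Step 1 it contains sets $E$ of arbitrarily small measure, and it then contains $E'\cup E$ for every $E'\in\Sigma$.

Complementation is an isometry, so $\{E:X\setminus E\in\mathcal U_k\}$ is open and dense as well. Given $\delta>0$, Baire's theorem provides a set $E$ with $\mu(E)<\delta$ such that both $E$ and $X\setminus E$ lie in every $\mathcal U_k$. By bounded convergence,
$$\int_X\limsup_{N\to\infty}A_N1_E\,d\mu=\lim_{k\to\infty}\Psi_k(E)=1.$$
So $\limsup A_N1_E=1$ almost everywhere. The same holds for $X\setminus E$, which says that $\liminf A_N1_E=0$ almost everywhere. This is (1). ∎

## 5. Proof of Corollary 2

All terms of both sequences are radicals, so we need only check the density hypothesis.

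**(a)** Write $\alpha=a/b$ in lowest terms, with $b\ge2$. If $(m/n)^\alpha\in\mathbb Q$, then each prime has the same exponent modulo $b$ in $m$ and in $n$. So the positive integers $n$ with $n^\alpha\in c\mathbb Q$ all have the form $rk^b$ for a single positive integer $r$. At most $y^{1/b}$ of them are $\le y$, and none is if $y<1$. Therefore
$$\#\{n\le y:n^\alpha\in c\mathbb Q\}\le y^\theta\qquad\text{for all }c>0,\ y>0,\ \theta\ge\tfrac12.\tag{3}$$
Taking $\theta=\frac12$ gives density zero.

**(b)** Deleting repeated exponents does not change $S$, so assume $\alpha_1<\dots<\alpha_l$. Put $\beta_i=\alpha_i/\alpha_1$, and choose $\theta\in[\frac12,1)$ with $\theta\beta_i>1$ for all $i\ge2$.

Since $S$ contains $1^{\alpha_1},\dots,N^{\alpha_1}$, we have $s_N\le N^{\alpha_1}$. So each of $s_1,\dots,s_N$ can be written as $n_1^{\alpha_1}\cdots n_l^{\alpha_l}$ with $n_1\le Nn_2^{-\beta_2}\cdots n_l^{-\beta_l}$. For each choice of $n_2,\dots,n_l$, apply (3) to $n_1$, with $\alpha=\alpha_1$ and with $c$ replaced by $c\,n_2^{-\alpha_2}\cdots n_l^{-\alpha_l}$. This gives
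$$\#\{n\le N:s_n\in c\mathbb Q\}\le\sum_{n_2,\dots,n_l\ge1}\bigl(Nn_2^{-\beta_2}\cdots n_l^{-\beta_l}\bigr)^\theta=N^\theta\prod_{i=2}^l\zeta(\theta\beta_i)=o(N).\qquad∎$$

This completes the proof of both of Mondal's theorems.

## 6. Sharpness

This section is not used above. It relies on Bourgain's theorem [5]: if $\tau$ is an invertible measure-preserving map of a probability space, $a\in\mathbb N$ and $f\in L^2$, then $\frac1N\sum_{n\le N}f(\tau^{n^a}x)$ converges almost everywhere.

**Proposition 6.** *Let $\alpha_1<\dots<\alpha_l$ be positive rationals, and suppose that $a=\alpha_1$ is an integer. Let $(s_n)$ be the increasing enumeration of $S=\{n_1^{\alpha_1}\cdots n_l^{\alpha_l}:n_i\in\mathbb N\}$. Then $A_Nf$ converges almost everywhere, for every measure-preserving flow and every bounded measurable $f$.*

*Proof.* Let $\Gamma$ be the set of nonnegative integer combinations of the $\alpha_i$. Then $S$ consists of the finite products $\prod_p p^{\gamma_p}$ over primes with $\gamma_p\in\Gamma$, and each product determines its exponents.

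Let $W$ be the set of $\omega\in\Gamma$ that are least in $\Gamma\cap(\omega+a\mathbb Z)$. Every element of $\Gamma$ is uniquely of the form $\omega+ka$, with $\omega\in W$ and $k\ge0$ an integer. Let $U\subset S$ consist of the products whose exponents all lie in $W$. Then $(u,n)\mapsto un^a$ is a bijection from $U\times\mathbb N$ onto $S$.

By minimality, each $\omega\in W$ is a nonnegative integer combination of $\alpha_2,\dots,\alpha_l$ alone. So every $u\in U$ has the form $n_2^{\alpha_2}\cdots n_l^{\alpha_l}$, and
$$\sum_{u\in U}u^{-1/a}\le\prod_{i=2}^l\zeta(\alpha_i/a)<\infty.$$

Now write
$$\frac1y\sum_{s\in S,\ s\le y^a}f(T^sx)=\sum_{u\in U}\ \frac1y\sum_{n\le yu^{-1/a}}f\bigl((T^u)^{n^a}x\bigr).$$
The term indexed by $u$ is bounded in modulus by $u^{-1/a}\sup|f|$. By Bourgain's theorem, it converges almost everywhere as $y\to\infty$. Dominated convergence for the sum over $u$ shows that the left side converges almost everywhere. For $f=1$ its limit is $\sum_u u^{-1/a}>0$. Dividing the expression for $f$ by the expression for $1$, at $y=s_N^{1/a}$, gives $A_Nf(x)$. ∎

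Thus, for positive rational exponents, **the increasing enumeration of $S$ is strong sweeping out if and only if the smallest exponent is not an integer.**

**Remark.** Theorem 1 also covers sequences to which the splitting in [9] cannot be applied. An example is $s_n=n\lfloor\sqrt n\rfloor^{1/2}$. By (3), each line $c\mathbb Q$ contains $O(N^{3/4})$ of the first $N$ terms, so Theorem 1 applies. But these terms lie on at most $\sqrt N$ lines, so every linearly independent subsequence has density zero. On the other hand, the auxiliary criterion in [9] is not restricted to radicals, and we bypass it rather than reprove it. We do not address the questions in [9] about irrational $\alpha$.
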